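# Equivariant effective homology of optimal size in quasi-polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vokřínek gave an algorithm that turns a non-equivariant strong equivalence of a free $\mathbb ZG$-complex into an equivariant one, for a fixed finite group $G$. Its output is built from a resolution with $|G|^j$ generators in degree $j$. We replace $|G|^j$ by $\binom{\Omega+j-1}{j}$, where $\Omega\le\log_2|G|$ is the number of prime factors of $|G|$. This bound is sharp in every degree. We also make the group part of the input. For $G\le S_n$ given by generators, our algorithm takes time $n^{O(\log n)}$ in each fixed degree, up to a factor polynomial in the rest of the input. In particular, any fixed homology group of a permutation group can be computed in quasi-polynomial time.

## 1. Introduction

### Setting

Chain complexes are non-negatively graded and have a distinguished $\mathbb Z$-basis, whose elements we call *cells*. Cells are encoded by strings, and chains by lists of cells with binary coefficients. In a free $\mathbb ZG$-complex the cells are the elements $gx$, with $x$ a free generator.

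A *reduction* $(\alpha,\beta,\eta):C\Rightarrow D$ consists of chain maps $\alpha:C\to D$ and $\beta:D\to C$ and a degree 1 map $\eta:C\to C$ such that
$$\alpha\beta=1,\qquad d\eta+\eta d=1-\beta\alpha,\qquad \alpha\eta=0,\quad\eta\beta=0,\quad\eta\eta=0.$$
A *strong equivalence* $M\Leftrightarrow N$ is a pair of reductions $M\Leftarrow\widetilde M\Rightarrow N$.

These data are *locally effective* if all differentials and maps are computable. This includes any group action and, for free $\mathbb ZG$-complexes, the decomposition of a cell as $gx$. A complex has *finite type* if its free generators in each degree form a finite set that can be listed. The data are *polynomial-time* if, in each fixed degree, all these algorithms run in time polynomial in the size $s$ of the instance and the size of their argument.

### Previous results

**Theorem (Vokřínek [V, Theorem 1]).** *Fix a finite group $G$. Given a locally effective free $\mathbb ZG$-complex $M$ and a locally effective $\mathbb Z$-linear strong equivalence $M\Leftrightarrow N$, one can construct a locally effective $G$-linear strong equivalence $M\Leftrightarrow N'$. If $N$ has finite type, so does $N'$.*

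His complex has
$$\operatorname{rk}_{\mathbb ZG}N'_m=\sum_{j=0}^m|G|^j\operatorname{rk}N_{m-j}.$$
The construction is polynomial-time for fixed $G$, and it is used in that form in [ČKV]. For permutation groups its size can be exponential in the number of points. I know of no later improvement of this theorem.

Smaller resolutions of $\mathbb Z$ have been studied separately:

- Wall [W1] constructed resolutions for group extensions. For solvable groups these already have the ranks in Theorem B below. Swan [S] studied the existence of small resolutions in general.
- Resolutions from Coxeter groups and polytopes appear in [DS, EHS, DE]. Romero and Rubio [RR] convert resolutions into effective homology of $K(G,1)$.
- For finitely generated abelian $G$, the space $K(G,1)$ has polynomial-time homology [ČKMVW].

To my knowledge, none of this work gives a subexponential worst-case time bound for general permutation groups.

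### New results

Let $\Omega(G)$ be the number of prime factors of $|G|$, counted with multiplicity. We assume $G\ne1$.

**Theorem A.** *There is a deterministic algorithm whose input consists of generators of $G\le S_n$, a locally effective free $\mathbb ZG$-complex $M$, and a locally effective $\mathbb Z$-linear strong equivalence $M\Leftrightarrow N$. It constructs a locally effective $G$-linear strong equivalence $M\Leftrightarrow N'$ with the following properties.*

1. *If $N$ has finite type, then so does $N'$, and*
$$\operatorname{rk}_{\mathbb ZG}N'_m\le\sum_{j=0}^m\binom{\Omega(G)+j-1}{j}\operatorname{rk}N_{m-j}.$$
*For every value of $\Omega(G)$ and every sequence of ranks of $N$, there is an input for which this cannot be improved in any degree.*

2. *If the input is polynomial-time, then in each fixed degree the construction and all output algorithms run in time polynomial in $n$, $s$, the size of the argument, and a number $T=T(G)$ satisfying*
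$$T\le\min\{|G|,\ n^{C\log n}\}.$$
*Here $C$ is an absolute constant.*

3. *Suppose $G$ has a normal series of length $\ell$ whose factors are direct products of abelian groups, simple alternating groups, and simple groups of order at most $b$, where $b\ge1$. Then also $T\le(n^3b)^\ell$.*

Every finite group is a permutation group, so Theorem A contains Vokřínek's theorem. By (3), the algorithm is polynomial-time for symmetric groups, Young subgroups, wreath products $S_a\wr S_c$, and solvable permutation groups of bounded derived length.

The main work is the following statement.

**Theorem B.** *From generators of $G\le S_n$ one can construct a free $\mathbb ZG$-resolution $P$ of $\mathbb Z$, together with a contracting homotopy, such that*
$$\operatorname{rk}P_j\le\binom{\Omega(G)+j-1}{j}.$$
*In degrees at most $k$, listing the generators and evaluating the differential or the homotopy on a cell take time $(nT)^{O_k(1)}$, with $T$ as in Theorem A.*

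**Corollary C.** *Fix $k$ and $m\ge1$. Let $G\le S_n$ be given by generators. Let $A$ be a finitely generated abelian group, given as a product of cyclic groups, with a polynomial-time $G$-action. Then $H_k(G;A)$, $H^k(G;A)$, and the Borel groups $H_k^G(K(A,m))$ and $H^k_G(K(A,m))$ are computable in time $n^{O(\log n)}s^{O(1)}$. The time is polynomial if $G$ satisfies Theorem A(3) with $\ell$ bounded and $b\le n^{O(1)}$.*

The method also identifies the finitely generated groups with solvable word problem to which Vokřínek's theorem extends (Proposition 9).

The difficulty in Theorem B is that the direct estimate for Wall's construction raises the size of chains to a power at each group extension. This is too costly over $\log n$ extensions. We introduce weighted norms in which each extension costs only a multiplicative factor (§3). We then construct suitable resolutions for simple groups (§4) and find a normal series for which the product of the factors is small (§5). The time bounds use the classification of finite simple groups through cited results. I do not know whether polynomial time is possible for all permutation groups.

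## 2. From a resolution to an equivariant equivalence

A *contracted $G$-complex* is a complex $X$ on which $G$ acts by chain maps that permute the cells, with finitely many orbits in each degree. It is equipped with:

- the augmentation $\operatorname{aug}:X\to\mathbb Z$ sending every 0-cell to 1, which is required to be a chain map;
- a base 0-cell $x_0$;
- a $\mathbb Z$-linear map $h$ of degree 1 with $dh+hd=1-\pi$, where $\pi x=\operatorname{aug}(x)x_0$.

A *resolution* is a contracted complex in which the action on cells is free. If it has rank one in degree 0, we identify $X_0$ with $\mathbb ZG$ and $x_0$ with $1$. Tensor products of maps follow the Koszul sign rule.

The first lemma is essentially [V, Lemma 3].

**Lemma 1.** *Let $\epsilon:C\to X$ be a chain map with a graded section $\sigma$, and suppose $d\kappa+\kappa d=1$ on $\ker\epsilon$. Put*
$$\beta=\sigma-\kappa(d\sigma-\sigma d),\qquad\eta=\kappa(1-\beta\epsilon).$$
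*Then $\beta$ is a chain map, $\epsilon\beta=1$, and $d\eta+\eta d=1-\beta\epsilon$. If $\kappa$ is first replaced by $\kappa d\kappa$, then $(\epsilon,\beta,\eta)$ is a reduction.*

*Proof.* The map $\theta=d\sigma-\sigma d$ takes values in $\ker\epsilon$, and $\theta d=-d\theta$. Hence $d\beta-\beta d=\theta-(d\kappa+\kappa d)\theta=0$. The next two identities follow at once. The map $\kappa d\kappa$ is again a contraction of $\ker\epsilon$, and it has square zero because $\kappa^2$ commutes with $d$. This gives $\eta\eta=0$. The other side conditions are immediate. ∎

The next proposition applies the standard perturbation lemmas [RS, §4.8] to the algebraic Borel construction.

**Proposition 2.** *Let $G$ be a group with computable operations, and let $P$ be a resolution of finite type with computable $d$ and $h$. Let $G$ act on $M$ by chain maps, and let $M\Leftrightarrow N$ be a $\mathbb Z$-linear strong equivalence, all locally effective.*

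*One can construct a $G$-linear strong equivalence $P\otimes M\Leftrightarrow N'$. Here $G$ acts diagonally on $P\otimes M$, and $N'$ is the graded module $P\otimes N$ with $G$ acting on $P$ only. If $M$ is a free $\mathbb ZG$-complex, one also obtains a $G$-linear strong equivalence $M\Leftrightarrow N'$. Both constructions preserve polynomial time bounds in each fixed degree.*

*Proof.* Write $P=\mathbb ZG\otimes V$, where $V$ is spanned by the free generators. For a complex $C$, put $\Phi C=\mathbb ZG\otimes V\otimes C$, with differential $1\otimes1\otimes d_C$ and with $G$ acting on the first factor. Applying $\Phi$ gives $G$-linear reductions
$$(\alpha_1,\beta_1,\eta_1):\Phi\widetilde M\Rightarrow\Phi M,\qquad(\alpha_2,\beta_2,\eta_2):\Phi\widetilde M\Rightarrow\Phi N.$$

The map $g\otimes v\otimes x\mapsto gv\otimes gx$ is an isomorphism of graded $G$-modules $\Phi M\to P\otimes M$. Under it, the differential of $P\otimes M$ becomes $d_{\Phi M}+\delta$, where
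$$\delta(g\otimes v\otimes x)=\sum_i c_i\,gg_i\otimes v_i\otimes g_i^{-1}x\qquad\text{if } dv=\sum_i c_ig_iv_i.$$

Add $\delta'=\beta_1\delta\alpha_1$ to the differential of $\Phi\widetilde M$, and call the result $W$. By the easy perturbation lemma, $(\alpha_1,\beta_1,\eta_1)$ is a reduction $W\Rightarrow P\otimes M$.

Since $\delta'$ lowers the $V$-degree, the sum $\Sigma=\sum_{i\ge0}(-\eta_2\delta')^i$ has at most $j+1$ nonzero terms in degree $j$. The basic perturbation lemma gives a reduction
$$\big(\alpha_2(1-\delta'\Sigma\eta_2),\ \Sigma\beta_2,\ \Sigma\eta_2\big):\ W\Rightarrow N'=(\Phi N,\ d_{\Phi N}+\alpha_2\delta'\Sigma\beta_2).$$
All these maps are $G$-linear.

Now let $M$ be free. The map $\epsilon=\operatorname{aug}\otimes1:P\otimes M\to M$ has the equivariant section $gx\mapsto gx_0\otimes gx$, where $x$ runs over the free generators. Its kernel is $\ker(\operatorname{aug})\otimes M$. This is $\mathbb ZG$-free on the elements $u\otimes x$, where $u$ is either a cell of positive degree or $y-x_0$ for a 0-cell $y\ne x_0$. Coordinates are found from $u\otimes gx=g(g^{-1}u\otimes x)$.

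The map $h\otimes1$ is a $\mathbb Z$-linear contraction of this kernel. Define an equivariant map on its free generators, by induction on degree:
$$\kappa b=(h\otimes1)(b-\kappa db).$$
Inductively $b-\kappa db$ is a cycle, so $d\kappa+\kappa d=1$. Lemma 1 gives a $G$-linear reduction $(\epsilon,\beta,\eta):P\otimes M\Rightarrow M$. The composite $(\epsilon\alpha_1,\ \beta_1\beta,\ \eta_1+\beta_1\eta\alpha_1)$ is a reduction $W\Rightarrow M$.

In degrees at most $k$, every output map is obtained from the given maps by $O_k(1)$ sums, compositions, tensor products with identities, and equivariant extensions. Each of these operations preserves polynomial time bounds. ∎

## 3. Wall's construction with weights

### Conventions

In §§3–5 all groups are sections of $S_n$, that is, quotients of subgroups. In estimates for complexes, $O(1)$ denotes a constant depending only on a degree bound $k$. The constructions themselves do not depend on $k$.

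We use the standard deterministic polynomial-time algorithms for such sections [L, K, KL]. They do the following:

- compute orders, membership, canonical coset representatives, and homomorphic images and preimages;
- compute derived subgroups, intersections of normal subgroups, Sylow subgroups, composition and chief series, and centralizers of chief factors;
- decompose a direct product of abelian and simple groups into cyclic factors of prime power order and non-abelian simple factors, with the projections;
- decide whether a simple section is alternating, and if so find an isomorphism with $A_m$.

Let $\|x\|$ be the sum of the absolute values of the coefficients of a chain $x$. Operator norms are taken with source and target degrees at most $k$.

For a resolution $P$ of a group $H$, put $r_P(t)=\sum_j(\operatorname{rk}P_j)t^j$. Call $P$ **small** if
$$r_P(t)\le(1-t)^{-\Omega(H)}$$
coefficientwise. In particular, a small resolution has $P_0=\mathbb ZH$.

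For $T\ge2$, call $P$ **$T$-efficient** if the following hold for every fixed $k$:

- $\|d\|,\|h\|\le T^{O(1)}$;
- in degrees at most $k$, listing the generators and evaluating $d$ or $h$ on a cell take time $(nT)^{O(1)}$.

Efficiency always refers to a single algorithm, uniform in the group. Theorem B follows if we construct a small $T$-efficient resolution of $G$.

A *weight* on a contracted $G$-complex $X$ is a $G$-invariant function $w\ge1$ on the cells of degree at most $k$. It defines the norm $\|\sum c_ix_i\|_w=\sum|c_i|w(x_i)$. Let $c_k(X)$ be the least $c$ for which some weight satisfies
$$w\le c,\qquad\|d\|_w\le1,\qquad\|h\|_w\le c.$$
Then
$$\|d\|,\|h\|\le c_k(X)^2.\tag{1}$$
Conversely, for $D\ge1$ the weight $D^{\deg x}$ shows that
$$\|d\|,\|h\|\le D\quad\Longrightarrow\quad c_k(X)\le D^{k+2}.\tag{2}$$

### The main estimate

The construction below is Wall's [W1], made algorithmic in [EHS]. What is new is that (i) is *linear* in $c_k(X)$ and that (ii) needs only *one* recursive call.

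**Lemma 3.** *Let $(X,\partial,h_X)$ be a contracted $G$-complex. Choose orbit representatives $e$ of the cells and small resolutions $R^e$ of their stabilizers $G_e$. Write each cell as $x=g_xe$, with $g_e=1$. Then $G$ has a resolution $P$ with*
$$r_P(t)=\sum_e t^{\deg e}\,r_{R^e}(t).$$
*If the $R^e$ with $\deg e\le k$ are $D$-efficient, then the following hold.*

*(i) $c_k(P)\le c_k(X)\,D^{O(1)}$.*

*(ii) Suppose that the action and the map $x\mapsto(g_x,e)$ are polynomial-time, and that the chains $\partial e$ with $\deg e\le k$ are tabulated. Then the corresponding table for $P$ can be computed in time polynomial in $n$, $D$, $c_k(X)$ and the number of these $e$. Evaluating $h$ on a cell of degree less than $k$ takes the same time, plus at most one evaluation of $h_X$ on a single cell of that degree.*

*Proof.* **The modules.** Let
$$P=\bigoplus_e\mathbb ZG\otimes_{\mathbb ZG_e}R^e,$$
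with the summand of $e$ shifted up by $\deg e$. Filter $P$ by $\deg e$. As an abelian group, $P$ is the direct sum of the groups $g_x\otimes R^e$. Define
$$d_0(g\otimes r)=g\otimes dr,\qquad\epsilon(g\otimes r)=\operatorname{aug}(r)\,ge,$$
$$h_0(g_x\otimes r)=g_x\otimes hr,\qquad\sigma x=g_x\otimes1.$$
The maps $d_0$ and $\epsilon$ are equivariant, and
$$\epsilon\sigma=1,\qquad\epsilon d_0=0,\qquad\epsilon h_0=0,\qquad d_0h_0+h_0d_0=1-\sigma\epsilon.$$
Put $K=\ker\epsilon$.

**The differential.** We construct an equivariant map $d=d_0+\delta$ such that $\delta$ lowers filtration, $d^2=0$, and $\epsilon d=\partial\epsilon$. Suppose this has been done in degrees less than $j$.

On $K_i$ with $i\le j-2$, consider
$$\nu=1-dh_0-h_0d=-(\delta h_0+h_0\delta).$$
It preserves $K$, commutes with $d$, and lowers filtration. Thus $\nu^{i+1}=0$ on $K_i$, and
$$\kappa=h_0(1+\nu+\dots+\nu^i)\tag{3}$$
satisfies $d\kappa+\kappa d=1$ there. The map $\kappa$ takes values in $K$ and does not raise filtration.

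For a free generator $b$ of degree $j$ and filtration $p$, put
$$y=d_0b+\sigma\partial\epsilon b,\qquad db=y-\kappa\,dy.\tag{4}$$
We have $\epsilon y=\partial\epsilon b$, so $dy$ is a cycle in $K_{j-2}$ and (4) makes sense. It follows that $ddb=0$ and $\epsilon db=\partial\epsilon b$. Since $d_0^2=0$, the chain $dy$ has filtration less than $p$, and hence so does $db-d_0b$. Extending equivariantly completes the induction.

**The contraction.** With $\beta=\sigma-\kappa(d\sigma-\sigma\partial)$, put
$$h=\kappa(1-\beta\epsilon)+\beta h_X\epsilon.\tag{5}$$
Lemma 1 gives $dh+hd=1-\beta\pi_X\epsilon$. Since $\beta=\sigma$ in degree 0, $P$ is a resolution with base cell $\sigma x_0$.

**Proof of (i).** Let $w$ realize $c_k(X)$. Give every cell in the summand of $e$ the weight $w(e)$. Then
$$\|\partial\|_w,\ \|\epsilon\|_w,\ \|\sigma\|_w\le1.$$
The maps $d_0$ and $h_0$ preserve these summands, so their weighted norms are $D^{O(1)}$.

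The norm of an equivariant map can be tested on free generators. Induction on degree in (3) and (4) therefore gives
$$\|d\|_w,\ \|\kappa\|_w,\ \|\beta\|_w\le\Lambda,\qquad 1\le\Lambda=D^{O(1)},$$
with $\Lambda$ independent of $X$. By (5), $\|h\|_w\le c_k(X)D^{O(1)}$.

Now put $w'(x)=w(x)\Lambda^{\deg x}$ for cells $x$ of $P$. Then
$$\|d\|_{w'}\le1,\qquad\|h\|_{w'}\le\Lambda\|h\|_w,\qquad w'\le\Lambda^kc_k(X).$$
This proves (i).

**Proof of (ii).** Evaluating (3)–(5) on a cell requires $O(1)$ applications of linear maps. All intermediate chains have norm $(c_k(X)D)^{O(1)}$, which bounds both their number of terms and their coefficients. To apply $h_0$ to $g\otimes r$, write $g=g_xu$ with $x=ge$ and $u\in G_e$, and apply the homotopy of $R^e$ to $ur$.

The map $h_X$ occurs only once, in (5), and $\epsilon$ sends a cell to a cell or to zero. ∎

**Proposition 4.** *Let $G=G_0>\dots>G_\ell=1$ be normal subgroups of $G$. If each $G_{i-1}/G_i$ has a small $T_i$-efficient resolution, then $G$ has a small $(T_1\cdots T_\ell)$-efficient resolution. The implied constants do not depend on $\ell$.*

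*Proof.* Start with the resolution $P^{(0)}=\mathbb Z$ of the trivial group. Regard the resolution $P^{(i-1)}$ of $G/G_{i-1}$ as a contracted $G/G_i$-complex. Every stabilizer is $G_{i-1}/G_i$, so Lemma 3 gives a resolution $P^{(i)}$ of $G/G_i$. Rank series multiply and $\Omega$ is additive, so $P^{(i)}$ is small.

Put $T=\prod T_i$. Lemma 3(i) gives $c_k(P^{(i)})\le T^{O(1)}$ for every $i$, and (1) then bounds the norms.

By Lemma 3(ii), the tables can be computed one after another, each in time $(nT)^{O(1)}$. Evaluating the final homotopy makes at most one call at each level, with additional work $(nT)^{O(1)}$ per level. There are $\ell\le\log_2T$ levels. ∎

## 4. Resolutions for the factors

**Lemma 5.** *A cyclic group of order $q\ge2$ has a small $q$-efficient resolution. If $H_1,\dots,H_r$ have small $D$-efficient resolutions, their direct product has a small $rD$-efficient resolution.*

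*Proof.* For a cyclic group $\langle g\rangle$, use the periodic resolution with differentials $g-1$ and $1+g+\dots+g^{q-1}$. For $0\le i<q$, the homotopy out of an even degree sends $g^i$ to $1+\dots+g^{i-1}$. The homotopy out of an odd degree sends $g^{q-1}$ to 1 and the other $g^i$ to 0.

For the product, use the tensor product of the resolutions, with
$$h=\sum_{i=1}^r\pi^{\otimes(i-1)}\otimes h_i\otimes1^{\otimes(r-i)}.$$
Then $dh+hd$ telescopes to $1-\pi^{\otimes r}$. Rank series multiply, and the norms are at most $rD^{O(1)}$. ∎

The next proof combines the Sylow transfer with an idea from Wall's finiteness theory [W2]: a complex dominated by one of finite type can itself be given finite type.

**Lemma 6.** *Every group $H\ne1$ has a small $|H|$-efficient resolution.*

*Proof.* Apply Proposition 4 and Lemma 5 to a chief series. This proves the lemma for $p$-groups. Since $r|S|\le|S|^r$, it also reduces the general case to that of a non-abelian simple group $H$.

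**A dominating complex.** For each prime $p$ dividing $|H|$, choose a Sylow subgroup $H_p$ and a small $|H_p|$-efficient resolution $R^p$. Each complex $F^p=\mathbb ZH\otimes_{\mathbb ZH_p}R^p$ equals $\mathbb ZH$ in degree 0. Glue them there, obtaining a complex $F$ with
$$F_0=\mathbb ZH,\qquad F_j=\bigoplus_pF^p_j\quad(j\ge1).$$
Let $B$ be the homogeneous bar resolution of $H$, with contraction $h_B(g_0,\dots,g_j)=(1,g_0,\dots,g_j)$.

We use the usual *comparison map* $u$ from a free augmented complex to a contracted complex. On free generators it is defined by $ub=x_0$ in degree 0 and $ub=hu\,db$ in higher degrees. It is an equivariant chain map that preserves the augmentation.

Let $u_p:B\to R^p$ be the $H_p$-linear comparison map. Its transfer
$$f_p(x)=\sum_{g\in H/H_p}g\otimes u_p(g^{-1}x)$$
is an $H$-linear chain map $B\to F^p\subseteq F$. It multiplies the augmentation by $i_p=[H:H_p]$.

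There are integers $m_p$ with $\sum m_pi_p=1$ and $|m_p|\le|H|^2$. To find them, take the least positive inverse of $i_p$ modulo $|H_p|$, and then adjust one of these numbers by a multiple of $|H_p|$. The chain map $f=\sum m_pf_p:B\to F$ preserves the augmentation.

**The resolution.** Put $P_0=F_0$ and $P_1=F_1$. The $H_p$ generate $H$. By breadth-first search, write each $g\in H$ as $g_1\cdots g_l$ with $l\le|H|$ and $g_i\in H_{p_i}$. Set
$$hg=\sum_i g_1\cdots g_{i-1}\otimes h_{R^{p_i}}(g_i).$$
Then $dhg=g-1$.

Suppose $P$ is defined through degree $j\ge1$, with $dh+hd=1-\pi$ in degrees less than $j$. The comparison maps $u:P\to B$ and $v:F\to P$ are then defined through degree $j$. Put $\varphi=vfu$.

Define an equivariant map $J$ on free generators of degree less than $j$ by
$$Jb=h(b-\varphi b-Jdb).$$
By induction, $dJ+Jd=1-\varphi$ in these degrees. Hence $\psi=1-\varphi-Jd:P_j\to P_j$ satisfies $d\psi=Jdd=0$. Define
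$$P_{j+1}=P_j\oplus F_{j+1},\qquad d(x,y)=\psi x+v\,dy.$$
Then $d^2=0$.

For $x\in P_j$, the chain $z=x-hdx$ is a cycle. Put $hx=(z,\ fh_Buz)$. Since $uz$ is a cycle of positive degree,
$$dhx=(z-\varphi z)+vfuz=z.$$
Thus $dh+hd=1$ in degree $j$, and the induction continues.

Through degree $k$ we use $O(1)$ sums, compositions and equivariant extensions, starting from maps of norm $|H|^{O(1)}$. So $P$ is $|H|$-efficient.

**The ranks.** For $j\ge1$ we have $\operatorname{rk}P_j=\sum_{i=1}^j\operatorname{rk}F_i$. Take $\Omega(H)$ variables, divided into blocks of sizes $\Omega(H_p)$. Then $\operatorname{rk}P_j$ is at most the number of monomials of degree between 1 and $j$ that involve only one block.

By Burnside's $p^aq^b$ theorem there are at least three blocks. Order them cyclically. Raise each such monomial to degree $j$ by multiplying it by a power of the first variable of the next block. The original block can be recovered from the result, so this map is injective. Hence $\operatorname{rk}P_j\le\binom{\Omega(H)+j-1}{j}$. ∎

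For alternating groups we need a much better time bound. As in [EHS], we use the permutohedron.

**Lemma 7.** *For $m\ge5$, the group $A_m$ has a small $m$-efficient resolution.*

*Proof.* **The complex.** Let $X_j$ be free abelian on the ordered partitions $(B_1|\dots|B_{m-j})$ of $\{1,\dots,m\}$ into nonempty blocks. Let $\Delta_a$ be the sum of all ways to split the $a$th block into an ordered pair of nonempty blocks. Put
$$\partial=\sum_a(-1)^{a-1}\Delta_a.$$
The identities $\Delta_{b+1}\Delta_a=\Delta_a\Delta_b$ for $a\le b$ give $\partial^2=0$.

In degree 0, take as cells the elements $\operatorname{sgn}(v)v$, where $v$ is an ordering of $\{1,\dots,m\}$. The boundary of a 1-cell is then a difference of two 0-cells, and $A_m$ permutes the cells.

**A contraction.** For an ordered partition $U$ of $\{1,\dots,m-1\}$, let $U_i$ be obtained by inserting $\{m\}$ after the first $i$ blocks. Let $U^j$ be obtained by adding $m$ to the $j$th block. Extend this notation linearly. Then
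$$\partial U_i=\sum_{a\le i}(-1)^{a-1}(\Delta_aU)_{i+1}+\sum_{a>i}(-1)^a(\Delta_aU)_i,$$
$$\partial U^j=(-1)^{j-1}(U_{j-1}+U_j)+\sum_{a\le j}(-1)^{a-1}(\Delta_aU)^{j+1}+\sum_{a\ge j}(-1)^{a-1}(\Delta_aU)^j.$$
Define
$$\eta U_i=(-1)^{i-1}\sum_{j\le i}U^j,\qquad\rho U_i=(-1)^iU_0,\qquad\eta U^j=\rho U^j=0.$$
Substitution gives $\eta\partial U^j=U^j$, and
$$\partial\eta U_i=U_i-\rho U_i+E,\qquad\eta\partial U_i=-E,$$
where
$$E=\sum_{a\le i}(-1)^{i+a}\sum_{j\le i+1}(\Delta_aU)^j+\sum_{a>i}(-1)^{i+a}\sum_{j\le i}(\Delta_aU)^j.$$
Thus $\partial\eta+\eta\partial=1-\rho$, with $\|\eta\|\le m$ and $\|\rho\|\le1$.

The $U_0$ span a copy of the complex for $m-1$, with negated differential. If $h'$ contracts that copy, put $h=\eta+h'\rho$. By induction from $m=1$, we get a polynomial-time map $h$ with $\|h\|\le m^2$ such that $1-\partial h-h\partial$ has image in $\mathbb Z\cdot(m|\cdots|1)$. The latter map preserves the augmentation, so it equals $\pi$ for this base cell. Since $\|\partial\|=O(1)$, (2) gives $c_k(X)\le m^{O(1)}$.

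**A free resolution.** There are two free orbits of 0-cells. For $j\ge1$ there are $\binom{m-1}{j}$ orbits of $j$-cells. Their stabilizers are $Y\cap A_m$, where $Y$ is a Young subgroup of order $\prod|B_i|!\le(j+1)!$.

In degrees at most $k$ these stabilizers have bounded order. Lemma 6, Lemma 3 and (1) therefore give an $m$-efficient resolution $P$ of $A_m$.

Put $\omega=\Omega(A_m)$ and $c=\omega-(m-1)$. Then $c\ge0$, since $\Omega(S_m)\ge m$ for $m\ge4$. Merging blocks one at a time gives a strictly increasing subgroup chain of length $m-1-j$ from $Y$ to $S_m$. Hence $\Omega(Y\cap A_m)\le c+j$. It follows that
$$r_P(t)\le2+\sum_{j\ge1}\binom{m-1}{j}\frac{t^j}{(1-t)^{c+j}}=2+(1-t)^{-\omega}-(1-t)^{-c}\le1+(1-t)^{-\omega}.$$

**Removing the extra generator.** Stabilizers in degrees 0 and 1 are trivial, so $P$ agrees with $X$ there. Choose $b$, a 1-cell up to sign, with $db=x_1-x_0$. The cells $x_0$ and $x_1$ lie in different orbits. Let $q:P\to\bar P$ be the quotient by the $\mathbb ZA_m$-subcomplex generated by $b$ and $db$. Then $\bar P$ is free and satisfies the rank bound for a small resolution.

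Let $\theta$ be the equivariant map with $\theta x_1=b$ that vanishes on the other orbits of cells. The chain map $1-d\theta-\theta d$ kills $b$ and $db$, and $q\theta=0$. It therefore induces a chain section $\iota$ of $q$. The contraction $qh\iota$ makes $\bar P$ a small $m$-efficient resolution. ∎

## 5. Choosing the normal series

Call a group a *layer* if it is a direct product $L=H_1\times\dots\times H_r$ of nontrivial cyclic groups of prime power order and non-abelian simple groups. Put $\tau(H_i)=m$ if $H_i\cong A_m$ with $m\ge5$, and $\tau(H_i)=|H_i|$ otherwise. Define
$$T(L)=r\max_i\tau(H_i),\qquad T(1)=1.$$
By Lemmas 5–7, a nontrivial layer $L$ has a small $T(L)$-efficient resolution.

Since $r\le2^{r-1}$, we have $T(L)\le|L|$. If every non-abelian, non-alternating factor of $L$ has order at most $b$, then also
$$T(L)\le n^3b.\tag{6}$$
Indeed, $r\le\log_2n!\le n^2$, and an alternating factor $A_m$ has $m\le n$. A cyclic factor of prime power order $q$ has $q\le n$, because a lift of its generator has a cycle of length divisible by $q$.

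The *cost* of a normal series whose factors are layers is the product of their numbers $T(L)$. It is at most $|G|$.

We use two results on primitive groups. For a simple group $S$, let $\mu(S)$ be its least faithful permutation degree.

**(P1)** (Eberhard–Maini–Sabatini–Tracey [EMST, Theorem 1.8].) For a primitive group of degree $m\ge2$, the product of $\mu(S)$ over its composition factors $S$, with multiplicity, is less than $m^5$.

**(P2)** (Maróti [M, Theorem 1.1], applied to simple groups.) A non-abelian simple group $S$ that is neither alternating nor one of four Mathieu groups satisfies $|S|<\mu(S)^{1+\log_2\mu(S)}$.

**Lemma 8.** *For $G\le S_n$ one can compute in polynomial time a normal series whose factors are layers and whose cost $T$ satisfies the bounds in Theorem A(2) and (3).*

*Proof.* For $v\in\{0,1,\dots,\infty\}$, let $\mathcal C_v$ consist of the non-abelian simple groups that are alternating or have order at most $2^{4^v}$. Put
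$$R_v(H)=[H,H]\cap\bigcap\{K\trianglelefteq H:\ H/K\in\mathcal C_v\}.$$
This subgroup is characteristic. The quotient $H/R_v(H)$ is the direct product of $H/[H,H]$ and the groups $H/K$, so it is a layer. By the Jordan–Hölder theorem, each such $K$ is the centralizer of a factor in any given chief series of $H$. Hence $R_v(H)$ is computable in polynomial time.

We construct two series and keep the cheaper one.

**First series.** Put $G_0=G$ and $G_t=R_\infty(G_{t-1})$. Let $(H_t)$ be a series as in Theorem A(3).

If $G_t\le H_t$, then the image of $G_t$ in each direct factor of $H_t/H_{t+1}$ is normal. That image is therefore abelian or non-abelian simple, so $G_{t+1}\le H_{t+1}$. Hence $G_\ell=1$. By Jordan–Hölder and (6), the cost is at most $(n^3b)^\ell$.

**Second series.** Put $G_0=G$ and $G_t=R_{v(t)}(G_{t-1})$, where $2^{v(t)}$ is the largest power of 2 dividing $t$. Thus expensive simple factors are removed only at rare steps, and many of them at once. We claim that $G_\lambda=1$ for some $\lambda=O(\log n)$, with an absolute constant.

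Fix a point $x$ of the permutation domain. Choose a chain
$$G=H_0>H_1>\dots>H_d=\operatorname{Stab}_G(x)$$
in which each subgroup is maximal in the preceding one. Then $H_{i-1}$ induces a primitive group $Q_i$ on $H_{i-1}/H_i$. Its degree $n_i$ satisfies $\prod n_i\le n$.

Suppose $G_t\le H_{i-1}$, and take a composition series $Q_i=K_0>\dots>K_c=1$. Suppose that the image of $G_t$ lies in $K_{j-1}$. Since $G_t\trianglelefteq G$, its image in $S=K_{j-1}/K_j$ is trivial or all of $S$. If $S$ is abelian or belongs to $\mathcal C_{v(t+1)}$, the image of $G_{t+1}$ therefore lies in $K_j$.

So passing an abelian or alternating factor takes one step. For any other factor $S$, let $v$ be least with $S\in\mathcal C_v$. Every $2^v$ consecutive integers contain a multiple of $2^v$. Passing $S$ therefore takes at most
$$2^v<2\sqrt{\log_2|S|}=O(\log\mu(S))$$
steps, by (P2).

By (P1), after $O(\log n_i)$ steps the image in $Q_i$ is trivial, so the series has entered $H_i$. Summing over $i$, it fixes $x$ after $O(\log n)$ steps. The bound does not depend on $x$, which proves the claim.

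By (6), the cost of this series satisfies
$$\log_2T\le\sum_{t\le\lambda}\big(3\log_2n+4^{v(t)}\big)\le3\lambda\log_2n+\sum_{2^v\le\lambda}\frac{\lambda}{2^v}\,4^v\le3\lambda\log_2n+2\lambda^2.$$
This is $O(\log^2n)$. ∎

## 6. Proofs of the main results

**Proof of Theorem B.** Take the series of Lemma 8 and omit its trivial factors. Resolve each layer using Lemmas 5–7, and apply Proposition 4. ∎

**Proof of Theorem A.** Apply Proposition 2 to the resolution of Theorem B. Since
$$\operatorname{rk}N'_m=\sum_j\operatorname{rk}P_j\operatorname{rk}N_{m-j},$$
all the upper bounds follow.

For sharpness, take $G=(\mathbb Z/p)^\omega$, and let $N$ have the prescribed ranks and zero differential. Let $M=P\otimes N$, with $G$ acting on $P$. Lemma 1 gives a $\mathbb Z$-linear reduction $M\Rightarrow N$. Any free $\mathbb ZG$-complex $N'$ that is equivariantly homotopy equivalent to $M$ satisfies
$$\operatorname{rk}N'_m\ge\dim H_m(\mathbb F_p\otimes_{\mathbb ZG}M)=\sum_j\dim H_j(G;\mathbb F_p)\operatorname{rk}N_{m-j}.$$
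By the Künneth formula, $\dim H_j(G;\mathbb F_p)=\binom{\omega+j-1}{j}$. ∎

Taking $p=2$ and $n=2\omega$ also shows that the exponent in the running time must grow with the homological degree.

**Proof of Corollary C.** Theorem B gives explicit presentations of $A\otimes_{\mathbb ZG}P$ and $\operatorname{Hom}_{\mathbb ZG}(P,A)$ through degree $k+1$. Their homology is computed by Smith normal form, which takes polynomial time [KB].

For fixed $m$, the normalized chain complex $C$ of the standard simplicial model of $K(A,m)$ has a polynomial-time strong equivalence with a complex of finite type [ČKMVW, Theorem 3.16]. The first part of Proposition 2 does not require a free action. It gives $P\otimes C\Leftrightarrow N'$. The Borel groups are then the homology and cohomology of $\mathbb Z\otimes_{\mathbb ZG}N'$, and we again apply Smith normal form. ∎

Finally, Proposition 2 does not require $G$ to be finite.

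**Proposition 9.** *Let $G$ be finitely generated with solvable word problem. Vokřínek's theorem holds for $G$ if and only if $\mathbb Z$ has a free $\mathbb ZG$-resolution by finitely generated modules with computable ranks and boundary matrices. In particular, it holds if $G$ has a finite $K(G,1)$.*

*Proof.* Suppose such a resolution is given. An integral change of basis in degree 0 makes every generator have augmentation 1. For a cell $x$, define $hx$ recursively as the first chain, in a fixed enumeration, whose boundary is $x-\pi x-hdx$. The search terminates by exactness. Now apply Proposition 2.

Conversely, apply the theorem to the bar resolution and its $\mathbb Z$-linear reduction to $\mathbb Z$. The output $N'$ is the required resolution. ∎
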